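\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mT}{\mathcal T}
\newcommand{\DCS}{D\mathcal{CS}(X/K)}
\newcommand{\bs}{\backslash}
\newcommand{\is}{\simeq}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hom}{Hom}
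\DeclareMathOperator{\Sw}{Sw}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathrm{un}}

\begin{document}
\title[Nearby cycles of character sheaves]
{A short proof of the averaging formula for nearby cycles of character sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric space $K\bs G$ degenerates to the horospherical space $MN\bs G$.
Chen and Yom Din showed that the nearby cycles of a character sheaf along this
degeneration are obtained by averaging it twice. We deduce their formula from a
single vanishing statement, valid for all sheaves on the flag variety, which we
prove by contracting the open cell and then moving along projective lines.
The proof needs no transversality of orbits, no hyperbolic localization, and no
prior knowledge that the long intertwining functor is invertible.
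\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Some notation}
Throughout, $G$ is a connected reductive group with an involution $\theta$, the
subgroup $K$ is open in $G^\theta$, and $X=K\bs G$. We choose a parabolic
subgroup $P$ that is minimal subject to being opposite to $\bar P:=\theta(P)$.
The unipotent radicals of $P,\bar P$ are $N,\bar N$, and $M=K\cap P\cap\bar P$.
Let $A$ be the largest central torus of $P\cap\bar P$ inverted by $\theta$, and
fix $\gamma:\Gm\to A$ whose weights on $\operatorname{Lie}N$ are negative. The
flag variety of $G$ is $\mB$. The symbol $D(\cdot)$ may refer to constructible
sheaves, to holonomic $D$-modules or to $\ell$-adic sheaves (see
\S\ref{conventions}).

\subsection{Main result}\label{intro main}
The conjugates $K_t=\gamma(t)K\gamma(t)^{-1}$ extend to a smooth subgroup scheme
$\widetilde K\subset\bA^1\times G$ with $K_0=MN$ (see \cite{AM,DG}). The quotient
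$\widetilde X=\widetilde K\bs(\bA^1\times G)$ is the \textbf{wonderful
degeneration} of \cite{CY}. Pulling a sheaf on $X$ back along
$(t,K_tg)\mapsto K\gamma(t)^{-1}g$, $t\neq0$, and taking nearby cycles at $t=0$
gives the \textbf{limit functor}
\[L_\gamma:D_{K\times K}(G)\to D_{MN\times K}(G).\]
A second functor between these categories is the composite
\[D_{K\times K}(G)\xrightarrow{\ \Av^K_{M\bar N}\ }D_{M\bar N\times K}(G)
\xrightarrow{\ \av^{M\bar N}_{MN}\ }D_{MN\times K}(G)\]
of $!$-averaging along $\bar N$ and $*$-averaging along $N$ (see
\S\ref{averaging}). Write $\DCS\subset D_{K\times K}(G)$ for the category of
character sheaves (see \S\ref{character sheaves}). Our purpose is to give a
simpler proof of the main theorem of Chen and Yom Din.

\begin{thm}[{\cite[Theorem 1.1]{CY}}]\label{main thm}
The functors $L_\gamma$ and $\av^{M\bar N}_{MN}\circ\Av^K_{M\bar N}$ from $\DCS$
to $D_{MN\times K}(G)$ are naturally isomorphic.
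\end{thm}

Since $L_\gamma$ is exact for the perverse $t$-structure, one obtains:

\begin{corollary}
The restriction of $\av^{M\bar N}_{MN}\circ\Av^K_{M\bar N}$ to character sheaves
is $t$-exact.
\end{corollary}

For a character sheaf $\mM$, our isomorphism is the composite
\begin{equation}\label{chain}
L_\gamma\mM\ \is\ \av_NL_\gamma\mM\ \longrightarrow\
\av_NL_\gamma\Av_{\bar N}\mM\ \is\ \av_N\Av_{\bar N}\mM .
\end{equation}
The outer identifications hold because $L_\gamma\mM$ is $N$-equivariant and
$\Av_{\bar N}\mM$ is monodromic. The arrow is induced by the unit
$\mM\to\Av_{\bar N}\mM$, whose cone is killed by $\Av_{\bar N}$. Its
invertibility comes down to the following \textbf{vanishing theorem}, in which
$K$ plays no role.

\begin{thm}[see theorem \ref{vanishing}]
Let $S$ be a variety with trivial $G$-action, and let $\mC\in D(\mB\times S)$. If
$\Av_{\bar N}\mC=0$, then $\av_NL_\gamma\mC=0$.
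\end{thm}

\subsection{Earlier proofs}
For $D$-modules in the group case, theorem \ref{main thm} goes back to
\cite{BFO}. The proof in \cite{CY} shows that $L_\gamma$ preserves morphisms
between sheaves on $\mB$ that are equivariant for transversal actions. It
transports this to $G$ through a diagram of adjunction maps, obtains
$\Av_{\bar N}L_\gamma\is\Av_{\bar N}$, and finally inverts the long intertwining
functor.

The shortest earlier proof that we know is due to Gonin, Ionov and Tolmachov
\cite{GIT}. It treats the group case, where it also allows non-unipotent
monodromy, a generalization that we do not consider. It replaces transversality
by Braden's theorem \cite{Br} and the compatibility of hyperbolic localization
with nearby cycles \cite{R}, and it too ends by inverting the long intertwining
functor. The localization is taken along a regular cocharacter of $M$, whereas
for a general symmetric pair $M$ may be finite. Related results on the composite
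of the two averaging functors, obtained by other methods, are in \cite{CGY,GRV}.

The proof below uses none of these three tools: transversality, hyperbolic
localization, or invertibility of the long intertwining functor. On the flag
variety, that invertibility is instead a consequence (remark \ref{intertwining}).
Moreover, since our key statement says only that an object is zero, there are no
compatibilities between natural transformations to verify.

Several ingredients are borrowed. The passage from $G$ to $\mB\times\mB$ comes
from \cite{CY}. Lemma \ref{identity} is stated there, and we prove it using
Beilinson's Jordan blocks \cite{Be}. Studying nearby cycles through a $\Gm$-action
that moves the base goes back to Verdier \cite{V}; compare also \cite{C}.
Induction along simple reflections is the method of Beilinson and Bernstein
\cite{BB}.

\subsection{}
The paper is arranged as follows.

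\medskip
Section 2 collects standard facts.

\medskip
Section 3 proves two properties of limit functors for general $\Gm$-actions.

\medskip
Section 4 proves the vanishing theorem.

\medskip
Section 5 passes to character sheaves and proves theorem \ref{main thm}.

\medskip
Appendix A recalls, for completeness, the proofs of two classical lemmas quoted in
section 2.

\section{Conventions and background}

\subsection{General conventions}\label{conventions}
The ground field $k$ is algebraically closed. As in \cite{CY}, $D(Y)$ is the
bounded derived category of constructible sheaves ($k=\mathbb C$), of holonomic
$D$-modules ($\operatorname{char}k=0$), or of constructible $\ell$-adic sheaves
($\ell\ne\operatorname{char}k$). We use sheaf notation for the six operations in
all three cases, ignore Tate twists, and write $\Lambda$ for the coefficient
field. Equivariant categories are those of \cite{BL}; their forgetful functors are
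conservative. A full triangulated subcategory is \emph{thick} if it is closed
under direct summands.

The \emph{costalk} of $\mE$ at a closed point $y$ is its $!$-restriction
$i_y^!\mE$. An object all of whose costalks vanish is zero. A \emph{Kummer sheaf}
is a rank one local system $\mK$ on $\Gm$ that is tame (for $D$-modules, regular
singular). Its pullback under multiplication is $\mK\boxtimes\mK$.

\subsection{Averaging functors}\label{averaging}
Suppose that $H\ltimes U$ acts on $Y$, with $U$ connected and unipotent. Then
$D_{H\ltimes U}(Y)$ is a full subcategory of $D_H(Y)$. The left and right adjoints
of the inclusion are
\[\Av_U=\act_!\,\pr^!,\qquad\av_U=\act_*\,\pr^*,\]
where $\act,\pr:U\times Y\to Y$ are the action and the projection. We view both as
endofunctors of $D_H(Y)$. They commute with forgetting $H$-equivariance. By base
change they commute with smooth pullback and proper pushforward along equivariant
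maps, and $\av_U$ commutes with $!$-pullback along any equivariant map. Because
the inclusion is full, $\Av_U$ kills the cone of the unit $u:\mF\to\Av_U\mF$.

We have $K\cap M\bar N=MN\cap M\bar N=M$. Hence the functors $\Av^K_{M\bar N}$ and
$\av^{M\bar N}_{MN}$ of \cite{CY} consist of forgetting to $D_{M\times K}(G)$ and
applying $\Av_{\bar N}$ and $\av_N$, respectively.

\subsection{Nearby cycles}
Let $j:\Gm\times Y\to\bA^1\times Y$ and $i:\{0\}\times Y\to\bA^1\times Y$ be the
inclusions, and let $\pr:\Gm\times Y\to Y$ be the projection. Local systems on
$\Gm$ are pulled back to $\Gm\times Y$ without change of notation. We use the
following standard properties of the unshifted nearby cycles functor
$\psi:D(\Gm\times Y)\to D(Y)$ and of its unipotent part $\psi^{\un}$ (see
\cite{D,Be}, and \cite{MM} for $D$-modules).
\begin{enumerate}
\item[(N1)] $\psi$ commutes with smooth pullback and proper pushforward. In
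particular, it extends to equivariant categories, compatibly with the forgetful
functors.
\item[(N2)] There are natural isomorphisms $\psi\circ\pr^*\is\id$ and
$\psi(\mJ\otimes\mG)\is\psi(\mJ)\otimes\psi(\mG)$, for $\mJ$ a unipotent local
system on $\Gm$.
\item[(N3)] If $\Lambda$ is algebraically closed, the tame part of $\psi(\mG)$ is a
finite direct sum of objects $\psi^{\un}(\mK\otimes\mG)$ with $\mK$ Kummer.
\item[(N4)] $\psi^{\un}(\mG)$ has a nilpotent endomorphism whose cone is
$i^*j_*\mG[1]\is i^!j_!\mG[2]$.
\end{enumerate}
In (N3), the tame part is all of $\psi(\mG)$ when $\operatorname{char}k=0$.

\subsection{Actions of $\Gm$}
For a $\Gm$-variety $Y$, define
\[a:\Gm\times Y\to Y,\qquad a(t,y)=t^{-1}y.\]
This map is invariant under the diagonal action $s(t,y)=(st,sy)$.

An action on $V$ is \emph{contracting} if it extends to the multiplicative monoid
$\bA^1$. In that case $e:V_0\to V$ denotes the inclusion of the fixed locus, and
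$\pi:V\to V_0$ denotes the action of $0$. The next two lemmas are classical (see
appendix \ref{appendix}).

\begin{lemma}[Contraction principle, \cite{S}]\label{contraction}
Let $\Gm$ act on $V$ by a contracting action. If $\mH\in D(V)$ satisfies
$\act^*\mH\is\mK\boxtimes\mH$ on $\Gm\times V$ for a Kummer sheaf $\mK$, then
$e^!\mH\is\pi_!\mH$.
\end{lemma}

\begin{lemma}[Tameness, cf.\ \cite{V}]\label{tame}
Suppose that $\operatorname{char}k>0$. For any $\Gm$-variety $Y$ and any
$\mF\in D(Y)$, the object $\psi(a^*\mF)$ equals its tame part.
\end{lemma}

\section{Limit functors}

Let $Y$ be a variety with commuting actions of $\Gm$ and of a group $H$.

\begin{definition}\label{limit}
The \emph{limit functor} is $L=\psi\circ a^*:D_H(Y)\to D_H(Y)$. We write
$L_\gamma$ when $\Gm$ acts through $\gamma$. An object of $D_H(Y)$ is
\emph{monodromic} if it lies in the thick subcategory generated by the objects
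$\mE$ with $a^*\mE\is\pr^*\mE$.
\end{definition}

Smooth pullback and proper pushforward along equivariant maps commute with $L$, by
(N1), and preserve monodromic objects, by base change.

\subsection{Monodromic sheaves}

\begin{lemma}\label{identity}
On the full subcategory of monodromic objects, $L$ is isomorphic to the identity
functor.
\end{lemma}

\begin{proof}
Let $\Lambda=\mJ_1\subset\mJ_2\subset\cdots$ be the unipotent local systems on
$\Gm$ given by single Jordan blocks. The inclusions induce isomorphisms on
$H^0(\Gm,\mJ_n)=\Lambda$ and zero maps on $H^1(\Gm,\mJ_n)$.

Let $\Phi$ be either $\psi$ or $*$-restriction to $\{1\}\times Y$; both satisfy
(N2). Choose a linear form on $\varinjlim\Phi(\mJ_n)$ extending the identity of
$\Phi(\mJ_1)=\Lambda$. Applying $\Phi$ and then this form gives a map
\[\varinjlim_n\Hom(\pr^*\mT,\mJ_n\otimes\mG)\longrightarrow\Hom(\mT,\Phi\mG),\]
natural in $\mT\in D_H(Y)$ and $\mG\in D_H(\Gm\times Y)$. For $\mG=\pr^*\mE$, its
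source is
\[\varinjlim_n\Hom(\mT,R\Gamma(\Gm,\mJ_n)\otimes\mE)=\Hom(\mT,\mE),\]
and the map is the identity. Both sides are cohomological in $\mG$, so the map is
bijective on the thick subcategory generated by such $\mG$. This subcategory
contains $a^*\mE$ for every monodromic $\mE$. As the source does not depend on
$\Phi$, we obtain $\Hom(\mT,L\mE)\is\Hom(\mT,\mE)$, naturally in $\mT$ and in
monodromic $\mE$. Now apply the Yoneda lemma.
\end{proof}

\subsection{Contracting actions}

\begin{prop}\label{cell}
Let $\Gm$ act on $V$ by a contracting action, and let $\mC\in D(V)$ be any object
with $\pi_!\mC=0$. Then $e^!L\mC=0$.
\end{prop}

\begin{proof}
We may extend scalars and assume that $\Lambda$ is algebraically closed. Let $\mK$
be a Kummer sheaf. The diagonal action contracts $\bA^1\times V$ onto
$\{0\}\times V_0$. Since $a$ is invariant, lemma \ref{contraction} applies to
$j_!(\mK\otimes a^*\mC)$ and gives
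\[e^!i^!j_!(\mK\otimes a^*\mC)\is(\pi\circ\pr)_!(\mK\otimes a^*\mC)
\is R\Gamma_c(\Gm,\mK)\otimes\pi_!\mC=0.\]
The second isomorphism is the substitution $(t,v)\mapsto(t,tv)$ followed by the
K\"unneth formula. By (N4), the object $e^!\psi^{\un}(\mK\otimes a^*\mC)$ has an
endomorphism that is both nilpotent and invertible, so it is zero. By (N3) and
lemma \ref{tame}, $e^!L\mC$ is a direct sum of such objects.
\end{proof}

\section{A vanishing theorem on the flag variety}

In this section $S$ is any variety, and $G$ acts on $\mB\times S$ through the
first factor. We write $B_x$ for the stabilizer of $x\in\mB$.

\begin{thm}\label{vanishing}
If $\mC\in D(\mB\times S)$ satisfies $\Av_{\bar N}\mC=0$, then
$\av_NL_\gamma\mC=0$.
\end{thm}

\begin{proof}
Put $\mE=\av_NL_\gamma\mC$. We show that $i_y^!\mE=0$ at every closed point
$y=(x,s)$, by induction on $\dim Nx$ and for all such $\mC$ at once.

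\medskip
Case 1: $B_x\subset P$. Let $Z\subset\mB$ be the closed subvariety of all points
with this property. Both $N$ and $\gamma(\Gm)$ lie in the radical of $P$, so they
act trivially on $Z$. The action map identifies $V=\bar N\times Z\times S$ with an
open subset of $\mB\times S$, namely the preimage of the open cell of $G/P$. The
weights of $\gamma$ on $\operatorname{Lie}\bar N$ are positive, so the action on
$V$ is contracting, and $\pi$ is the projection to $V_0=Z\times S$.

On $V$ we have $\Av_{\bar N}=\pi^!\pi_!$, so the hypothesis gives
$\pi_!(\mC|_V)=0$. By proposition \ref{cell}, the $!$-restriction of $L_\gamma\mC$
to $Z\times S$ is zero. This subvariety is $N$-stable, so $!$-restriction to it
commutes with $\av_N$. Hence $i_y^!\mE=0$.

\medskip
Case 2: $B_x\not\subset P$. Choose a maximal torus $T$ of $G$ in $B_x\cap P$. Some
simple root $\alpha$ of $(B_x,T)$ is not a root of $P$, and then the root subgroup
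$U_{-\alpha}$ lies in $N$. Put $x'=s_\alpha x$ and $y'=(x',s)$. The dimension of
$Nx$ is the number of roots of $N$ that are not roots of $B_x$. Passing from $B_x$
to $B_{x'}$ replaces $\alpha$ by $-\alpha$ and keeps the other roots, so
$\dim Nx'=\dim Nx-1$. In particular, this case does not occur when $\dim Nx=0$.

Let $r:\mB\times S\to\mB_\alpha\times S$ be the $\bP^1$-bundle over the partial
flag variety of type $\alpha$. Its fibre through $y$ is
\[F=\{y'\}\sqcup U_{-\alpha}y,\]
and $U_{-\alpha}$ acts simply transitively on the second piece. As $r$ is smooth
and proper, $r^!r_*$ commutes with $\Av_{\bar N}$, $\av_N$ and $L_\gamma$. So
$r^!r_*\mC$ also satisfies the hypothesis, and
$\av_NL_\gamma(r^!r_*\mC)\is r^!r_*\mE$. Let $\mE_F$ be the $!$-restriction of
$\mE$ to $F$. The induction hypothesis at $y'$, applied to $\mC$ and to
$r^!r_*\mC$, gives
\[i_{y'}^!\mE=0,\qquad R\Gamma(F,\mE_F)\is i_{y'}^!r^!r_*\mE=0.\]
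These are the first two terms of the triangle
\[i_{y'}^!\mE\to R\Gamma(F,\mE_F)\to R\Gamma(U_{-\alpha}y,\mE_F)\xrightarrow{+1},\]
so the third term vanishes. Since $\mE$ is $N$-equivariant, $\mE_F$ is constant on
the affine line $U_{-\alpha}y$. The third term is therefore $i_y^!\mE[2]$.
\end{proof}

We also need the following consequence of the Bruhat decomposition. Let $H$ be a
group acting on $S$, and acting on $\mB$ through a homomorphism to $P\cap\bar P$.

\begin{lemma}\label{monodromic}
Every $\bar N$-equivariant object $\mE$ of $D_H(\mB\times S)$ is monodromic.
\end{lemma}

\begin{proof}
There are finitely many $\bar P$-orbits $O\subset\mB$, and $\mE$ is an iterated
extension of the extensions by zero of its restrictions $\mE_O=\mE|_{O\times S}$.
The map $y\mapsto\lim_{t\to0}\gamma(t)y$ is a smooth $H$-equivariant fibration
$\rho$ of $O\times S$ over its $\Gm$-fixed locus. Its fibres are affine spaces, and
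each is a single $\bar N$-orbit with connected stabilizers. Thus $\mE_O$ is
constant on the fibres, and $\mE_O\to\rho^!\rho_!\mE_O$ is an isomorphism, as one
checks fibre by fibre. Since $\rho\circ a=\rho\circ\pr$, it follows that
$a^*\mE_O\is\pr^*\mE_O$. This property survives extension by zero.
\end{proof}

\begin{remark}\label{intertwining}
Let $\mF\in D(\mB\times S)$ be $N$-equivariant, and let $\mC$ be the cone of
$\mF\to\Av_{\bar N}\mF$. Lemma \ref{monodromic}, for $\gamma$ and for
$\gamma^{-1}$, shows that $\mC$ is monodromic. Hence
$\av_N\mC\is\av_NL_\gamma\mC=0$, so $\mF\to\av_N\Av_{\bar N}\mF$ is invertible.
Together with the Verdier dual statement for $\gamma^{-1}$, this shows that the
long intertwining functor
$\Av_{\bar N}:D_N(\mB\times S)\to D_{\bar N}(\mB\times S)$ is an equivalence. We
shall not use this.
\end{remark}

\section{The formula for character sheaves}

\subsection{Character sheaves}\label{character sheaves}
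The horocycle correspondence is
\[G\xleftarrow{\ q\ }G\times\mB\xrightarrow{\ p\ }\mB\times\mB,\qquad
q(g,x)=g,\quad p(g,x)=(gx,x).\]
Here $p$ is smooth and $q$ is proper. Both are equivariant for $G\times G$, which
acts on the middle term by $(g_1,g_2)(g,x)=(g_1gg_2^{-1},g_2x)$. Put $CH=q_!p^*$.

\begin{definition}
The category $\DCS$ of \emph{character sheaves} is the thick subcategory of
$D_{K\times K}(G)$ generated by the objects $CH(\mF)$ with
$\mF\in D_{K\times K}(\mB\times\mB)$.
\end{definition}

This is the category of \cite{CY}, where it is also described in terms of simple
perverse constituents. The two descriptions agree because, by the decomposition
theorem, $CH$ takes simple perverse objects to semisimple complexes.

From now on $H=M\times K$, and $N$, $\bar N$ and $\gamma$ act through the first
factor of $G\times G$. Being a smooth pullback followed by a proper pushforward,
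the functor $CH:D_H(\mB\times\mB)\to D_H(G)$ commutes with $\Av_{\bar N}$, $\av_N$
and $L_\gamma$, and preserves monodromic objects.

\begin{prop}\label{key}
Let $\mM$ be a character sheaf, viewed in $D_H(G)$, and let
$u:\mM\to\Av_{\bar N}\mM$ be the unit. Then $\Av_{\bar N}\mM$ is monodromic and
$\av_NL_\gamma(u)$ is an isomorphism.
\end{prop}

\begin{proof}
The objects of $D_H(G)$ with these two properties form a thick subcategory, so we
may assume that $\mM=CH(\mF)$. Let $\mC$ be the cone of $\mF\to\Av_{\bar N}\mF$ in
$D_H(\mB\times\mB)$. Applying $CH$ gives a triangle
\[\mM\xrightarrow{\ v\ }CH(\Av_{\bar N}\mF)\to CH(\mC)\xrightarrow{+1}.\]
The middle term is $\bar N$-equivariant, and it is monodromic by lemma
\ref{monodromic} with $S=\mB$. The object $\mC$ is killed by $\Av_{\bar N}$, hence
by $\av_NL_\gamma$ (forget $H$ and apply theorem \ref{vanishing}). Both functors
therefore kill $CH(\mC)$, so both make $v$ invertible. Finally, $\Av_{\bar N}(v)$
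is an isomorphism of $\Av_{\bar N}\mM$ with the middle term, and it carries $u$ to
$v$ by naturality of the unit.
\end{proof}

\subsection{The formula}

\begin{proof}[Proof of theorem \ref{main thm}]
Every $K_t$ contains $M$, so there is a smooth map
$\bA^1\times(M\bs G)\to\widetilde X$ over $\bA^1$, equivariant for $\Gm$ and for
right translation by $K$. By smooth base change, the limit functor of
\S\ref{intro main} becomes that of definition \ref{limit} upon forgetting to
$D_H(G)$. As $D_{MN\times K}(G)$ is a full subcategory of $D_H(G)$, it suffices to
construct the isomorphism in $D_H(G)$.

Let $\mM\in\DCS$, and consider \eqref{chain}:
\[L_\gamma\mM\ \longleftarrow\ \av_NL_\gamma\mM
\ \xrightarrow{\ \av_NL_\gamma(u)\ }\ \av_NL_\gamma\Av_{\bar N}\mM
\ \is\ \av_N\Av_{\bar N}\mM .\]
The first arrow is the counit. It is invertible because $L_\gamma\mM$ lies in
$D_{MN\times K}(G)$. The second arrow is invertible by proposition \ref{key}. By
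the same proposition $\Av_{\bar N}\mM$ is monodromic, so lemma \ref{identity}
provides the last isomorphism. All three are natural in $\mM$, and the last term is
$\av^{M\bar N}_{MN}\Av^K_{M\bar N}\mM$.
\end{proof}

\begin{remark}
Take $S$ to be a point and $H=M$, and omit $CH$. The same proof then gives the
other formula of \cite{CY}: the geometric Jacquet functor
$L_\gamma:D_K(\mB)\to D_{MN}(\mB)$ of \cite{ENV} is isomorphic to
$\av^{M\bar N}_{MN}\circ\Av^K_{M\bar N}$.
\end{remark}

\appendix
\section{Contraction and tameness}\label{appendix}

Neither argument below is new. The first is essentially Springer's \cite{S}; for
the second, compare \cite{V} and \cite[\S4.1]{Ka}.

\subsection{Proof of lemma \ref{contraction}}
Verdier duality preserves the hypothesis, with $\mK$ replaced by its inverse. So it
suffices to show that $\pi_*\mH\to e^*\mH$ is invertible. Equivalently, we must
show that $\pi_*\mH'=0$, where $\mH'$ is the extension by zero of $\mH|_{V-V_0}$.

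The endomorphism $\tau(s,v)=(s,sv)$ of $\bA^1\times V$ is a map over
$\bA^1\times V_0$. It is invertible over $\Gm$ and sends $\{0\}\times V$ into
$\{0\}\times V_0$. Hence $\tau^*(\Lambda\boxtimes\mH')\is j_!\mK\boxtimes\mH'$.
Applying $(\id\times\pi)_*$ to the unit $\id\to\tau_*\tau^*$ and using the
K\"unneth formula, we get a morphism
\[\Lambda\boxtimes\pi_*\mH'\to j_!\mK\boxtimes\pi_*\mH'\]
on $\bA^1\times V_0$ that is invertible over $\Gm$. By adjunction it corresponds to
a morphism $\pi_*\mH'\to R\Gamma(\bA^1,j_!\mK)\otimes\pi_*\mH'$. Since
$R\Gamma(\bA^1,j_!\mK)=0$, it is zero. Thus $\pi_*\mH'=0$. \qed

\subsection{Proof of lemma \ref{tame}}
We may take $\Lambda=\overline{\mathbb Q}_\ell$. The absolute Galois group of
$k((t))$ acts on the cohomology sheaves of $\psi(a^*\mF)$. By constructibility,
only finitely many irreducible representations $\sigma$ occur as subquotients of
their stalks. Since $a$ is invariant under the diagonal action, the substitutions
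$t\mapsto st$, $s\in k^\times$, permute these representations. The group $k^\times$
is divisible, so it fixes each of them.

Let $n$ be prime to $\operatorname{char}k$. Then $\sigma$ is invariant under the
cyclic group $\mu_n$, so it extends to a representation $\sigma_n$ of the absolute
Galois group of $k((t^n))$. The Swan conductors are integers and satisfy
$\Sw(\sigma)=n\Sw(\sigma_n)$ (see \cite[Chapter 1]{Ka}). As $n$ can be arbitrarily
large, $\Sw(\sigma)=0$, so $\sigma$ is tame. Wild inertia acts semisimply on the
stalks, and therefore acts trivially. \qed

\begin{thebibliography}{CGY}

\bibitem[AM]{AM} N. Abe, Y. Mieda: {\it A remark on the geometric Jacquet
functor}, J. Math. Sci. Univ. Tokyo 17 (2010), 243--246.

\bibitem[BB]{BB} A. Beilinson, J. Bernstein: {\it A generalization of Casselman's
submodule theorem}, Progr. Math. 40 (1983), 35--52.

\bibitem[Be]{Be} A. Beilinson: {\it How to glue perverse sheaves}, Lecture Notes
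in Math. 1289 (1987), 42--51.

\bibitem[BFO]{BFO} R. Bezrukavnikov, M. Finkelberg, V. Ostrik: {\it Character
D-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188
(2012), 589--620.

\bibitem[BL]{BL} J. Bernstein, V. Lunts: {\it Equivariant sheaves and functors},
Lecture Notes in Math. 1578 (1994).

\bibitem[Br]{Br} T. Braden: {\it Hyperbolic localization of intersection
cohomology}, Transform. Groups 8 (2003), 209--216.

\bibitem[C]{C} L. Chen: {\it Nearby cycles on Drinfeld-Gaitsgory-Vinberg
interpolation Grassmannian and long intertwining functor}, arXiv:2008.09349.

\bibitem[CGY]{CGY} T.-H. Chen, D. Gaitsgory, A. Yom Din: {\it On the
Casselman-Jacquet functor}, arXiv:1708.04046.

\bibitem[CY]{CY} T.-H. Chen, A. Yom Din: {\it A formula for the geometric Jacquet
functor and its character sheaf analogue}, Geom. Funct. Anal. 27 (2017);
arXiv:1507.00606.

\bibitem[D]{D} P. Deligne: Expos\'es XIII and XIV in {\it Groupes de monodromie en
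g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340 (1973).

\bibitem[DG]{DG} V. Drinfeld, D. Gaitsgory: {\it Geometric constant term
functor(s)}, arXiv:1311.2071.

\bibitem[ENV]{ENV} M. Emerton, D. Nadler, K. Vilonen: {\it A geometric Jacquet
functor}, Duke Math. J. 125 (2004), 267--278.

\bibitem[GIT]{GIT} R. Gonin, A. Ionov, K. Tolmachov: {\it On a t-exactness
property of the Harish-Chandra transform}, arXiv:2412.07146.

\bibitem[GRV]{GRV} D. Gaitsgory, N. Rozenblyum, Y. Varshavsky: {\it Applications
of (higher) categorical trace II: Deligne-Lusztig theory}, arXiv:2603.26957.

\bibitem[Ka]{Ka} N. Katz: {\it Gauss sums, Kloosterman sums, and monodromy
groups}, Ann. of Math. Stud. 116 (1988).

\bibitem[MM]{MM} P. Maisonobe, Z. Mebkhout: {\it Le th\'eor\`eme de comparaison
pour les cycles \'evanescents}, S\'emin. Congr. 8 (2004), 311--389.

\bibitem[R]{R} T. Richarz: {\it Spaces with $\mathbb G_m$-action, hyperbolic
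localization and nearby cycles}, J. Algebraic Geom. 28 (2019), 251--289.

\bibitem[S]{S} T. A. Springer: {\it A purity result for fixed point varieties in
flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984), 271--282.

\bibitem[V]{V} J.-L. Verdier: {\it Sp\'ecialisation de faisceaux et monodromie
mod\'er\'ee}, Ast\'erisque 101--102 (1983), 332--364.

\end{thebibliography}
\end{document}
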